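# A short proof of the Buzzard–Lu theorem on surfaces dominable by $\mathbb C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buzzard and Lu characterized the compact complex surfaces dominable by $\mathbb C^2$, with certain exceptions, by Zariski dense entire curves and by the fundamental group. We give a short proof that includes the non-projective cases. Tori and Kummer surfaces are treated by an explicit formula. Elliptic surfaces, minimal or not, are treated by the flow of a vertical vector field and one scalar $\bar\partial$-equation.

## 1. Introduction

A complex surface $X$ is *dominable* if there is a holomorphic map $\mathbb C^2\to X$ whose Jacobian is not identically zero. An *entire curve* is a holomorphic map $\mathbb C\to X$. It is *Zariski dense* if its image lies in no proper closed analytic subset. We write $\kappa$, $a$ and $q$ for the Kodaira dimension, the algebraic dimension and the irregularity. A group has a property *virtually* if a subgroup of finite index has it.

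**Theorem (Buzzard–Lu).** *Let $X$ be a compact connected complex surface with $\kappa(X)<2$. Assume that*

- *$\kappa(X)\neq-\infty$ or $a(X)\ne0$ (automatic if $X$ is projective);*
- *if $X$ is bimeromorphic to a K3 surface, that surface is elliptic or Kummer.*

*Then the following are equivalent.*

- **(a)** *$X$ is dominable.*
- **(b)** *$X$ contains a Zariski dense entire curve.*
- **(c)** *$\pi_1(X)$ is virtually abelian of rank at most $4$, or $X$ is bimeromorphic to a primary or secondary Kodaira surface.*
- **(d)** *$\pi_1(X)$ is virtually solvable.*

*These conditions hold whenever $\kappa(X)=0$. If $X$ is projective, the Kodaira alternative in (c) does not occur and the rank is even. If $X$ is projective and $\kappa(X)=-\infty$, the conditions are equivalent to $q(X)\le1$.*

Surfaces with $\kappa=2$ are not dominable [KO], a classical fact that Buzzard and Lu also quote. Together with it, the statement above contains their main Theorems 1.1 and 1.2 and the extensions, Theorems 4.6 and 4.7, of [BL1]. Condition (d) is added for convenience. In the arXiv statement of Theorem 1.1, "either elliptic or Kummer" is a misprint for "neither elliptic nor Kummer", as the surrounding text and Theorem 4.6 show. We do not treat the quasi-projective results of [BL1, §5].

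### Previous work

The simplest complete proof I know of is the original one [BL1, §§3–4]. Its fibration results were extended in [BL2], [KLV, Appendix] and [KL], and its torus results in [Buz]. The proof in [FL] that Kummer surfaces are dominable at every point uses the torus result of [BL1] as an input.

Recent preprints obtain the stronger Oka property for several classes of surfaces. They cover torus fibrations with a section over an Oka curve [A2], and [O] announces the Oka property for all K3 surfaces, which would make the K3 hypothesis unnecessary. These results rest on long approximation and gluing arguments (see [A1]). None of the results in these two paragraphs is used below.

### What is new

The contribution is the proof. It makes four replacements.

| Step | In [BL1] | Here |
|---|---|---|
| Avoiding finitely many points of a torus | Arakelian approximation and the Rosay–Rudin theory of tame sets | The function $-8\cosh w-w^2$ and formula (2) |
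| Dominating an elliptic surface | Relatively minimal model, orbifold base change, Kodaira's Jacobian fibration, then a separate argument for blow-ups | One flow on $X$ itself, formula (3) |
| Producing a section | A Cousin problem in the Jacobian fibration | A smooth lift, corrected within (3) by solving $\partial u/\partial\bar z=-b$ |
| Fundamental group | The analysis of monodromy and Kleinian groups in §3.3 | A standard exact sequence and Liouville's theorem |

The equivalence of (a) and (b), which is Theorem 1.1 of [BL1], is complete after Lemma 3. It needs neither orbifolds nor any knowledge of singular fibres. The torus formula also gives a proof in a few lines of [BL1, Theorem 6.1], on omitting open sets (§6).

Several ideas are borrowed. From [BL1] come the division into cases, Lemma 1, the use of the orbifold base, and the plan of placing a lattice over parallel lines or strips and applying a map $(z,w)\mapsto(ze^{g(w)},w)$ (see also [Buz]). Flows of vertical fields appear in [Bus] for $\mathbb C^*$-fibrations and in [A2] for torus fibrations that have a section. Correcting a smooth section by a $\bar\partial$-equation is the classical proof of the abelian Oka principle. Lemma 5 is well known. The use of $e^{2\pi i\tau}$ in §5 goes back to Kodaira; compare [BL1, Proposition 3.17].

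## 2. Classical facts

We use Grauert's direct image theorems [BHPV, I.8]. On $\mathbb C$ we use the existence of entire functions with prescribed zeros or values on a closed discrete set, the triviality of holomorphic line bundles, and the solvability of $\partial u/\partial\bar z=b$ for every smooth $b$ [Fo]. We also use three textbook results, all of which are inputs to [BL1] as well.

**(I) Classification** [BHPV, Chapters IV–VI and VIII.17]. A surface satisfying the hypotheses of the theorem

- is birational to $C\times\mathbb P^1$ for a compact curve $C$, or
- is bimeromorphic to a torus or a Kummer surface, or
- has an *elliptic fibration*, that is, a holomorphic map $f:X\to C$ onto a compact curve with connected fibres and general fibre of genus one.

Projective surfaces with $\kappa=-\infty$ are of the first kind. A minimal surface with $\kappa=0$ is a Kodaira surface or has a finite unramified cover that is a torus or a K3 surface. Kodaira surfaces are not projective, and each has a finite unramified cover that is an elliptic fibre bundle over an elliptic curve. The invariants $\pi_1,q,\kappa$ are bimeromorphic invariants, and $\kappa$ is unchanged by finite unramified covers. In particular,
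$$\kappa(X)=0\ \Longrightarrow\ \text{(c)}\ \Longrightarrow\ \text{(d)}.\tag{1}$$

**(II) Kodaira's table** [BHPV, V.7 and V.10]. For an elliptic fibration, let $m_c$ be the greatest common divisor of the multiplicities of the components of the fibre $X_c$. Then some component has multiplicity exactly $m_c$. (This is read off in the relatively minimal case and persists under blowing up.) In a relatively minimal fibration, a fibre with $m_c=1$ and trivial local monodromy is smooth.

**(III) Uniformization with branching** [FK, IV.9]. Let $C$ be a compact curve and $S\subset C$ a finite set. Let integers $m_c\ge1$ be given, with $m_c=1$ for $c\notin S$. Put
$$\Gamma=\pi_1(C\setminus S)\big/\langle\!\langle\,\delta_c^{m_c}:c\in S\,\rangle\!\rangle ,$$
where $\delta_c$ is a small loop around $c$.

Call the data *exceptional* if $C=\mathbb P^1$ and at most two $m_c$ exceed $1$. In that case $\Gamma$ is finite. Otherwise $\Gamma$ acts faithfully, holomorphically and properly discontinuously on one of $U=\mathbb P^1,\mathbb C,\mathbb D$ with quotient $C$. The quotient map $p:U\to C$ has local degree $m_c$ at every point over $c$, and over $C\setminus S$ it is the covering defined by $\pi_1(C\setminus S)\to\Gamma$. In these three cases respectively, $\Gamma$ is finite, contains a lattice of translations with finite index, or contains a nonabelian free group.

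### Plan of the proof

Condition (a) always implies (b). Indeed, interpolating a dense sequence at the integers gives an entire curve with dense image in $\mathbb C^2$. Its image under a dominating map is dense in a nonempty open subset of $X$.

Since also (c) implies (d), the equivalence follows from this dichotomy, which we prove for each kind of surface in (I):

$$\textit{Either (a) and (c) both hold, or (b) and (d) both fail.}\tag{$*$}$$

## 3. Ruled surfaces, tori and Kummer surfaces

A meromorphic map $M\dashrightarrow X$ of smooth compact surfaces is holomorphic outside a finite set $P$. If the map is dominant and $M\setminus P$ is dominable, then $X$ is dominable.

**Lemma 1.** *If $C$ has genus at most $1$ and $P\subset C\times\mathbb P^1$ is finite, then $(C\times\mathbb P^1)\setminus P$ is dominable.*

*Proof.* Choose the coordinate on $\mathbb P^1$ so that $P$ misses $C\times\{0\}$. Take a nonconstant holomorphic $p:\mathbb C\to C$ and an entire function $h\not\equiv0$ vanishing on $p^{-1}(\mathrm{pr}_C P)$. The map $(s,t)\mapsto(p(s),t\,h(s))$ is dominating and misses $P$. ∎

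**Lemma 2.** *If $T=\mathbb C^2/\Lambda$ is a compact torus and $P\subset T$ is finite, then $T\setminus P$ is dominable.*

*Proof.* Let $Z\subset\mathbb C^2$ be the preimage of $P$. Put
$$\Sigma=\{x+iy:\cos y\le-\tfrac12\},\qquad g(w)=-8\cosh w-w^2 .$$
For $w=x+iy\in\Sigma$ we have $|w|\ge 2\pi/3>2$. Since $\cosh x\ge x^2/2$, we also have
$$\operatorname{Re}g(w)=-8\cosh x\cos y-x^2+y^2\ \ge\ 4\cosh x-x^2+y^2\ \ge\ |w|^2 .$$

We first choose affine coordinates in which $Z\subset\Sigma\times\Sigma$. Take complex linear forms $\lambda_1,\dots,\lambda_4$ whose imaginary parts are the real basis dual to a basis of $\Lambda$. They span the space of complex linear forms, so two of them, say $\lambda_1,\lambda_2$, are independent over $\mathbb C$. On $Z$, the functions $\operatorname{Im}\lambda_1,\operatorname{Im}\lambda_2$ take finitely many values modulo $\mathbb Z$. By Dirichlet's simultaneous approximation theorem, there is an integer $N\ge1$ such that $N$ times each of these values is within $1/6$ of an integer. The coordinates
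$$z=2\pi N\lambda_1+\pi i,\qquad w=2\pi N\lambda_2+\pi i$$
have the required property.

Let $\psi(z,w)=ze^{g(w)}$. On $\Sigma\times\Sigma$,
$$|\psi(z,w)|\ \ge\ |z|\,e^{|w|^2}\ \ge\ \max(|z|,|w|).$$
Bounded subsets of $Z$ are finite, so $\psi(Z)$ is closed and discrete in $\mathbb C$. Take an entire function $h\not\equiv0$ vanishing on $\psi(Z)$, and set
$$\Phi(s,t)=\bigl(s\,e^{-g(t\,h(s))},\ t\,h(s)\bigr).\tag{2}$$
The Jacobian of $\Phi$ is $h(s)e^{-g(t\,h(s))}\not\equiv0$, and $\psi(\Phi(s,t))=s$. If $\Phi(s,t)$ lay in $Z$, then $h(s)=0$, so its second coordinate would be $0\notin\Sigma$, a contradiction. Thus $\Phi$ misses $Z$, and its projection to $T$ dominates $T\setminus P$. ∎

**Proof of $(*)$ for the first two kinds.** Suppose $X$ is bimeromorphic to a torus or a Kummer surface. Then there is a dominant meromorphic map from a torus to $X$. So (a) holds by Lemma 2, and (c) holds by (1).

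Suppose $X$ is birational to $C\times\mathbb P^1$. Then $\pi_1(X)\cong\pi_1(C)$, and $q(X)$ is the genus of $C$. If $q(X)\le1$, then (c) is clear and (a) follows from Lemma 1. If $q(X)\ge2$, then $\pi_1(X)$ contains a nonabelian free group, so (d) fails. In this case the projection $X\to C$ is holomorphic and $C$ is covered by the disc. Every entire curve therefore lies in a fibre, and (b) fails. ∎

## 4. Dominating an elliptic surface

Let $f:X\to C$ be any elliptic fibration, with finite set of critical values $S$. We do not assume relative minimality. A *lift* of a map $p:\mathbb C\to C$ is a map $\sigma:\mathbb C\to X$ with $f\circ\sigma=p$.

**Lemma 3.** *Let $p:\mathbb C\to C$ be nonconstant and holomorphic, and let $A=p^{-1}(S)$. If $p$ has a $C^\infty$ lift $\sigma$ that is holomorphic near $A$, then $X$ is dominable.*

*Proof.* Consider the sheaf of vertical vector fields
$$L=f_*\ker\,(df:T_X\to f^*T_C).$$
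It is torsion free. By Grauert's theorems it is coherent of rank one, because the holomorphic vector fields on a smooth fibre form a space of dimension one. As $C$ is a smooth curve, $L$ is a line bundle.

A generator of $L$ over a disc $\Delta\subset C$ is a holomorphic vector field $V$ on $f^{-1}(\Delta)$ with $df(V)=0$. Its orbits stay in the compact fibres. Hence its flow $\varphi(t,x)$ is defined and holomorphic on all of $\mathbb C\times f^{-1}(\Delta)$. For $c\in\Delta\setminus S$, the field $V$ does not vanish identically on $X_c$, since otherwise the generator would be divisible by a local coordinate at $c$. As $X_c$ has genus one, $V$ has no zero on $X_c$.

Choose a nowhere vanishing holomorphic section of $p^*L$. Locally it is $k(z)\,p^*V$, with $k$ holomorphic and nowhere zero. It defines a vector field $V_z=k(z)V$ along $X_{p(z)}$, with flow
$$\exp(tV_z)(x)=\varphi(k(z)t,x),\qquad x\in X_{p(z)}.$$
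Neither depends on the choice of $V$, because two generators differ by a factor that is constant on fibres.

Write $\partial_{\bar z}\sigma$ for the tangent vector with components $\partial\sigma^j/\partial\bar z$ in holomorphic coordinates. Since $f\circ\sigma$ is holomorphic, $df(\partial_{\bar z}\sigma)=0$. Therefore
$$\partial_{\bar z}\sigma=b(z)\,V_z(\sigma(z))$$
for a unique smooth function $b$ on $\mathbb C\setminus A$. This function vanishes near $A$. We extend it by zero, and the identity then holds on $\mathbb C$. Solve $\partial_{\bar z}u=-b$ on $\mathbb C$ and define
$$\Phi(z,t)=\exp\bigl((t+u(z))V_z\bigr)\bigl(\sigma(z)\bigr).\tag{3}$$

Locally $\Phi(z,t)=\varphi\bigl(k(z)(t+u(z)),\sigma(z)\bigr)$. So $\Phi$ is smooth, and it is holomorphic in $t$. The flow of $V$ preserves $V$, so the chain rule gives
$$\partial_{\bar z}\Phi=k\,(\partial_{\bar z}u+b)\,V(\Phi)=0 .$$
Hence $\Phi:\mathbb C^2\to X$ is holomorphic.

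Finally, take $z\notin A$ with $p'(z)\ne0$. Then $\partial_t\Phi=V_z(\Phi)$ is nonzero and vertical, while $df(\partial_z\Phi)=p'(z)\neq0$. So $\Phi$ is dominating. ∎

If $\sigma$ is a Zariski dense entire curve, then $p=f\circ\sigma$ is nonconstant and Lemma 3 applies, with $u=0$. Together with §3, **this already proves that (a) and (b) are equivalent.**

For the remaining assertions we must construct a lift.

**Lemma 4.** *Let $p:\mathbb C\to C$ be a nonconstant holomorphic map whose local degree at each point $z$ is divisible by $m_{p(z)}$. Then $p$ has a smooth lift that is holomorphic near $A=p^{-1}(S)$. Consequently $X$ is dominable.*

*Proof.* Let $z_0\in A$, $c=p(z_0)$ and $m=m_c$, and let $\zeta$ be a coordinate centred at $c$. By (II), $X_c$ has a component of multiplicity $m$. At a general point of it there are coordinates $(x_1,x_2)$ with $\zeta\circ f=x_1^m$. By hypothesis, $\zeta\circ p=\eta^m$ near $z_0$ for some holomorphic $\eta$. So $z\mapsto(\eta(z),0)$ is a holomorphic lift near $z_0$.

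Joining these local lifts is a topological matter. Over $\mathbb C\setminus A$, lifts are the sections of a smooth fibre bundle with connected fibre, by Ehresmann's theorem. The set $A$ is closed and discrete, and a homeomorphism of the plane moves it into the real axis. For instance, choose the origin so that the points of $A$ have distinct nonzero moduli, and rotate each circle about the origin by a suitable angle depending continuously on its radius.

In the resulting topological coordinates $(x,y)$, take small disjoint closed discs centred at the points of $A$, on which the local lifts are defined. Because the fibres are connected, these lifts extend continuously over the remaining intervals of the real axis. The union of the axis and the discs has the form $\{|y|\le r(x)\}$ with $r$ continuous. The two sets $\{\pm y\ge r(x)\}$ are topological half-planes disjoint from $A$, so the bundle is trivial over each. In such trivializations, extend the section from the boundary by making it constant on vertical rays.

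We now have a continuous lift that is holomorphic near $A$. Smooth approximation of sections [St, §6.7] makes it smooth without changing it on a smaller neighbourhood of $A$. ∎

## 5. The fundamental group and the end of the proof

Apply (III) to the multiplicities $m_c$ of $f$. Let $G=\pi_1(X)$, and let $H\subset G$ be the image of $\pi_1(F)\cong\mathbb Z^2$ for a smooth fibre $F$.

**Lemma 5.** *The subgroup $H$ is normal and $G/H\cong\Gamma$. In the non-exceptional case, the covering $Y\to X$ with $\pi_1(Y)=H$ has a $\Gamma$-equivariant proper elliptic fibration $Y\to U$ that lies over $f$ and has no multiple fibres.*

*Proof.* Let $X^\circ=f^{-1}(C\setminus S)$. This is a fibre bundle over $C\setminus S$, so
$$\pi_1(F)\to\pi_1(X^\circ)\to\pi_1(C\setminus S)\to1$$
is exact. The group $G$ is obtained from $\pi_1(X^\circ)$ by killing the meridians of the components of the removed fibres. The meridian of a component of $X_c$ of multiplicity $n$ maps to a conjugate of $\delta_c^n$. These multiplicities have greatest common divisor $m_c$. This proves the first assertion.

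Let $Y$ be the normalization of $X\times_CU$. Near a point of $X_c$, the function $\zeta\circ f$ is a power $\eta^{m}$, where $m=m_c$ and $\zeta$ is a coordinate centred at $c$. Near each point over $c$, the map $p$ is $\zeta=z^m$. The fibre product is thus locally $\{z^m=\eta^m\}$, and its normalization is the disjoint union of the graphs $z=\varepsilon\eta$ with $\varepsilon^m=1$.

It follows that $Y\to X$ is an unramified covering, and that the multiplicities of the fibre components of $Y\to U$ are those of $f$ divided by $m$. Over $X^\circ$ this covering is defined by $\pi_1(X^\circ)\to\Gamma$. So $Y$ is connected and $\pi_1(Y)=H$. ∎

**Proof of $(*)$ for elliptic surfaces.** There are three cases.

**Case 1: $U=\mathbb D$.** Every entire curve lifts to $Y$, and its projection to $\mathbb D$ is constant. So it lies in a fibre of $f$, and (b) fails. The quotient $\Gamma$ of $G$ contains a nonabelian free group, so (d) fails.

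**Case 2: $U=\mathbb P^1$, or the data are exceptional.** If $U=\mathbb P^1$, apply Lemma 4 to the restriction of $p$ to $\mathbb C$. If the data are exceptional, place the points with $m_c>1$ in $\{0,\infty\}$ and apply Lemma 4 to $z\mapsto e^z$. This gives (a). Since $\Gamma$ is finite, the abelian group $H$, of rank at most $2$, has finite index in $G$. This gives (c).

**Case 3: $U=\mathbb C$.** Lemma 4, applied to $p$, gives (a). To prove (c), let $\Gamma_0\cong\mathbb Z^2$ be a lattice of translations of finite index in $\Gamma$.

*Suppose $H$ is finite.* Lift a basis of $\Gamma_0$ to $x,y\in G$. All conjugates $x^nyx^{-n}$ lie in the finite set $yH$, so $x^n$ commutes with $y$ for some $n\geq1$. Then $\langle x^n,y\rangle$ is abelian of rank $2$ and has finite index in $G$. So (c) holds.

*Suppose $H$ is infinite.* We show that $\kappa(X)=0$, which gives (c) by (1). As $H$ is an infinite quotient of $\mathbb Z^2$, there is a surjection $\xi:\pi_1(Y)=H\to\mathbb Z$. Let $A=p^{-1}(S)$. For $z\notin A$, the map $\xi$ restricts to a surjection $H_1(Y_z,\mathbb Z)\to\mathbb Z$. Choose a basis $\alpha,\beta$ of $H_1(Y_z,\mathbb Z)$ with
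$$\xi(\alpha)=0,\qquad \xi(\beta)=1,\qquad \alpha\cdot\beta=1 .$$
Since $\xi$ is defined on all of $Y$, monodromy along a loop in $\mathbb C\setminus A$ preserves these three conditions. It therefore has the form
$$\alpha\mapsto\alpha,\qquad\beta\mapsto\beta+n\alpha\qquad(n\in\mathbb Z).$$

Let $\tau(z)=\int_\beta\omega\big/\int_\alpha\omega$, where $\omega\ne0$ is a holomorphic $1$-form on $Y_z$. This is a multivalued holomorphic function with $\operatorname{Im}\tau>0$, and the monodromy above changes it to $\tau+n$. So $e^{2\pi i\tau}$ is a bounded single-valued holomorphic function on $\mathbb C\setminus A$. It extends across $A$ and is constant by Liouville's theorem. Hence $\tau$ is constant and every $n$ is zero.

Now $X'=Y/\Gamma_0$ is a finite unramified cover of $X$, fibred over the elliptic curve $\mathbb C/\Gamma_0$. This fibration has no multiple fibres and has trivial local monodromies. By (II), its relatively minimal model has only smooth fibres. They are all isomorphic because $\tau$ is constant, so this model is a holomorphic fibre bundle by the Fischer–Grauert theorem [BHPV, I.10].

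Let $z$ and $v$ be flat coordinates on its base and fibre. An automorphism of the fibre multiplies $dv$ by a twelfth root of unity. So $(dz\wedge dv)^{\otimes12}$ is a global pluricanonical form without zeros. Hence $\kappa(X)=\kappa(X')=0$. ∎

**End of the proof of the theorem.** We have proved $(*)$ in all cases, so (a)–(d) are equivalent. They hold when $\kappa(X)=0$, by (1).

Let $X$ be projective. Then it is not bimeromorphic to a Kodaira surface. If (c) holds, $\pi_1(X)$ has a normal subgroup $\mathbb Z^r$ of finite index with $r\le4$. The corresponding finite cover is projective and has first Betti number $r$, so $r$ is even. The criterion $q(X)\le1$ for $\kappa(X)=-\infty$ was proved in §3. ∎

## 6. A by-product: omitting an open set

The following is [BL1, Theorem 6.1] for compact tori. It is not needed above.

**Corollary.** *Let $Z\subset\mathbb C^2$ be the preimage of a finite subset of a compact torus $\mathbb C^2/\Lambda$. For some $\epsilon>0$, there is an injective holomorphic map $\mathbb C^2\to\mathbb C^2$ that omits the $\epsilon$-neighbourhood of $Z$.*

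*Proof.* In the proof of Lemma 2, use $1/7$ in place of $1/6$. Then an $\epsilon$-neighbourhood of $Z$ lies in $\Sigma\times\Sigma$. The automorphism $\Psi(z,w)=(\psi(z,w),w)$ maps $\Sigma\times\Sigma$ into
$$W=\{(s,w):|s|\ge\max(2,|w|)\}.$$
As in [BL1], consider the automorphism $(s,w)\mapsto(s^2-w/2,\ s)$. It maps $W$ into itself, since $|s^2-w/2|\ge\frac32|s|$ on $W$. The origin is an attracting fixed point, and its basin $B$ is therefore disjoint from $W$. The basin of an attracting fixed point of an automorphism of $\mathbb C^2$ is biholomorphic to $\mathbb C^2$ [RR, Appendix]. So $\Psi^{-1}(B)$ is a copy of $\mathbb C^2$ disjoint from $\Sigma\times\Sigma$. ∎
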